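\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title[Traces, norms and base change]{Traces, norms and base change for quotients of semistable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}: Let a finite group $G$ act on a semistable curve $X/S$, freely on a dense open subset of each geometric fiber. Bertin and M\'ezard proved that the formation of $X/G$ commutes with every base change. We give a short proof of their theorem, including its stronger form, which allows generic stabilizers of order prime to the characteristic. The proof shows that an invariant function on a fiber is a linear combination of traces of norms, and such expressions always lift.

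\medskip
\noindent
{\bf R\'esum\'e} : Soit $G$ un groupe fini op\'erant sur une courbe semi-stable $X/S$, librement sur un ouvert dense de chaque fibre g\'eom\'etrique. Bertin et M\'ezard ont montr\'e que la formation de $X/G$ commute \`a tout changement de base. Nous en donnons une preuve courte, qui couvre aussi le cas des stabilisateurs g\'en\'eriques d'ordre premier \`a la caract\'eristique. Toute fonction invariante sur une fibre est combinaison lin\'eaire de traces de normes, et de telles expressions se rel\`event toujours.

\section{Introduction}

Let $S$ be a locally noetherian scheme and $X\to S$ a semistable curve, that is, a proper flat morphism whose geometric fibers are reduced connected curves with at worst ordinary double points. Let $G$ be a finite group acting on $X$ over $S$. Each morphism $T\to S$ gives a canonical map
\begin{equation}\label{bc}
(X\times_S T)/G\longrightarrow (X/G)\times_S T .
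\end{equation}
To pass from an equivariant deformation of a curve to a deformation of its quotient, one needs \eqref{bc} to be an isomorphism. Two cases are classical and do not depend on $X$ being a curve (\cite{KaMa}, Chapter 7 and its appendix):
\begin{itemize}
\item free actions;
\item actions for which $|G|$ is a unit on $S$.
\end{itemize}
The theorem of Bertin and M\'ezard allows wild ramification.

\begin{theorem}[\cite{BeMe}, Theorem 1.1]\label{main}
Suppose that each geometric fiber of the semistable curve $X\to S$ has a dense open subset on which $G$ acts freely. Then \eqref{bc} is an isomorphism for every $T\to S$.
\end{theorem}

They deduce it from a stronger statement (\cite{BeMe}, Theorem 3.10), in which a component of a fiber may be fixed pointwise by a subgroup of order prime to the characteristic. We prove that statement as Theorem \ref{full}.

The overall plan is theirs: express the invariants of a geometric fiber by formulas that make sense over $S$, then apply an exchange lemma. The formulas used in \cite{BeMe} are the elementary symmetric functions of the conjugates of an element, following L{\o}nsted and Kleiman \cite{LoKl}. One must then study the algebra they generate under base change, using polarization identities, and under passage to a quotient group and to an induced action (\cite{BeMe}, Lemmas 2.2, 5.1, 2.8 and 2.9). After localizing and completing over this algebra, one treats separately smooth points, double points with fixed branches, and double points with exchanged branches.

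We use instead the expressions
\[
\sum_{g\in G/H}\ \prod_{h\in H}gh(b),
\]
where $H$ runs through all the subgroups of $G$. Those with $H=1$ give every invariant that vanishes to high order on a certain finite set. Those with $H=G$ give the values on this set. Those with $H$ the stabilizer of a branch give the finitely many Taylor coefficients that remain. This one computation replaces all the steps just listed, and it makes no distinction between the three kinds of points. Apart from basic facts on curves and Galois theory, we quote only Noether's finiteness theorem and the local criterion for flatness, both for the exchange lemma.

Several ingredients are well known. The description of local invariants by norms of parameters is found in Raynaud (\cite{Ra}, Appendice; see also \cite{Liu}, \S 10.3) and in \cite{BeMe}, Lemmas 3.5 and 3.9. In the latter lemma the generator at a double point with exchanged branches is already a trace of a norm. The ideal of traces and the reduction to a Sylow subgroup are standard tools of modular invariant theory (for the former see \cite{ElSe}). What we add is their combination in Proposition \ref{span}. Our comparisons and numbering refer to the arXiv text \cite{BeMe}; we have not consulted the same authors' later article \cite{BeMe04} on this question.

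In \S\ref{traces} we compute the invariants of a nodal curve over an algebraically closed field. We then prove the exchange lemma (\S\ref{criterion}) and the base change theorem (\S\ref{quotient}). In \S\ref{deformations} we recover the induction and restriction morphisms of \cite{BeMe}.

\section{Traces of norms}\label{traces}

Throughout this section $k$ is an algebraically closed field.

\subsection{Definitions and a classical lemma}\label{defs}

Let a finite group $G$ act on a commutative ring $B$, and let $H$ be a subgroup. The norm $\Nm_H:B\to B^H$ and the trace $\Tr_H^G:B^H\to B^G$ are
\[
\Nm_H(b)=\prod_{h\in H}hb,\qquad \Tr_H^G(b)=\sum_{g\in G/H}gb .
\]
Both commute with equivariant ring homomorphisms.

\begin{lemma}\label{branch}
If $H$ is a finite group of $k$-automorphisms of $k[[t]]$, then $k[[t]]^H=k[[u]]$, where $u=\Nm_H(t)$.
\end{lemma}

\begin{proof}
Automorphisms preserve the order of a series, and so are continuous. Hence $u$ has order $e=|H|$, and $k((u))\subset k((t))^H$. Each order occurs exactly once among the $t^iu^j$ with $0\le i<e$, so $1,t,\dots,t^{e-1}$ is a basis of $k((t))$ over $k((u))$. By Galois theory $k((t))$ also has degree $e$ over $k((t))^H$. Thus $k((t))^H=k((u))$, and we intersect with $k[[t]]$.
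\end{proof}

A \emph{nodal curve} is a separated $k$-scheme $C$ of finite type whose completed local ring at each closed point $z$ is isomorphic to $k[[x]]$ or $k[[x,y]]/(xy)$. In particular it is reduced. A \emph{branch} $\beta$ at $z$ is a minimal prime of this ring. The quotient by $\beta$ is a power series ring $\cO_\beta$ in one variable, with maximal ideal $\fm_\beta$.

Each branch lies on one irreducible component $D$ of $C$, and $\cO_{D,z}$ embeds in $\cO_\beta$. Consequently an automorphism of $C$ fixes $\beta$ and acts trivially on $\cO_\beta$ if and only if it is the identity on $D$.

\begin{definition}\label{tame}
An action of $G$ on a nodal curve by $k$-automorphisms is \emph{generically tame} if, for each irreducible component $D$, the subgroup of elements that are the identity on $D$ has order invertible in $k$.
\end{definition}

By the preceding observation, these subgroups are the kernels called $\Delta$, $\Delta_x$, $\Delta_y$ in \cite{BeMe}. So this is exactly the condition imposed on the geometric fibers in \cite{BeMe}, Theorem 3.10.

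\subsection{Invariants of a nodal curve}

\begin{prop}\label{span}
Let $C=\Spec B$ be an affine nodal curve with a generically tame action of $G$. Then $B^G$ is spanned over $k$ by the elements $\Tr_H^G\Nm_H(b)$, where $H$ is a subgroup of $G$ and $b\in B$.
\end{prop}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$ if $k$ has characteristic $p>0$, and let $P=1$ otherwise. Every $f\in B^G$ equals $\Tr_P^G(f/[G:P])$, and $\Tr_P^G\Tr_H^P=\Tr_H^G$. So it suffices to treat $P$ in place of $G$. We may therefore assume that no $g\ne1$ is the identity on a component. Then all but finitely many closed points of $C$ have trivial stabilizer.

Let $L\subset B^G$ be the span in question, and let $f\in B^G$.

\smallskip
\emph{Step 1: invariants vanishing to high order.}
Choose finitely many free orbits of closed points whose union $W$ meets every component. Choose $b\in B$ equal to $1$ at one point of each of these orbits and to $0$ at the other points of $W$. Then $c=\Tr_1^G(b)$ equals $1$ on $W$. Hence $c$ is not a zero divisor, and its zero set $Z$ is finite and $G$-stable. Let $I=\sqrt{cB}$ be the ideal of $Z$, and fix $n\ge2$ with $I^n\subset cB$.

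An invariant in $I^n$ has the form $ca$, and $a$ is invariant because $c$ is invariant and not a zero divisor. Thus $ca=\Tr_1^G(ba)\in L$. It is therefore enough to find an element of $L$ congruent to $f$ modulo $I^n$.

\smallskip
\emph{Step 2: the values on $Z$.}
Choose $b'\in B$, constant on each orbit in $Z$, such that $b'(z)^{|G|}=f(z)$ for all $z\in Z$. Subtracting $\Nm_G(b')\in L$ from $f$, we may assume that $f\in I$.

\smallskip
\emph{Step 3: the branches at $Z$.}
For $j\ge1$, the $j$-th power of the maximal ideal of $k[[x,y]]/(xy)$ is $x^jk[[x]]\oplus y^jk[[y]]$. The Chinese remainder theorem therefore gives
\begin{equation}\label{split}
I/I^n=\bigoplus_\beta V_\beta,\qquad V_\beta=\fm_\beta/\fm_\beta^n,
\end{equation}
where $\beta$ runs through the branches at all points of $Z$, smooth or not. The $V_\beta$ are ideals of $B/I^n$, and $gV_\beta=V_{g\beta}$. The components $f_\beta\in V_\beta$ of the invariant $f$ satisfy $gf_\beta=f_{g\beta}$.

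Fix $\beta$ and let $H$ be its stabilizer. By \S\ref{defs}, $H$ acts faithfully on $\cO_\beta$. Using \eqref{split}, choose $t\in I$ whose class lies in $V_\beta$ and whose image in $\cO_\beta$ is a uniformizer. By Lemma \ref{branch}, the image of $f$ in $\cO_\beta$ is a series $\sum_{j\ge1}\lambda_j\Nm_H(t)^j$ with $\lambda_j\in k$. The truncation
\[
w_\beta=\sum_{j=1}^{n-1}\lambda_j\Nm_H(t^j)\in B^H
\]
is a multiple of $t$, so its class modulo $I^n$ lies in $V_\beta$, and this class is $f_\beta$. Hence $\Tr_H^G(w_\beta)$ is an element of $L$ with class $\sum_{g\in G/H}f_{g\beta}$. Summing over one branch $\beta$ from each orbit gives an element of $L$ congruent to $f$ modulo $I^n$.
\end{proof}

\section{Base change theorem}

\subsection{A criterion on the fibers}\label{criterion}

The next lemma is a case of Grothendieck's exchange property (\cite{EGA}, \S 7.7; compare \cite{BeMe}, Proposition 3.2). We include the usual proof, which rests on two textbook results.
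\begin{itemize}
\item \emph{Noether's finiteness theorem} (\cite{Bo}, V, \S1, no.~9, Th\'eor\`eme 2). If a finite group $G$ acts by $R$-automorphisms on an algebra $A$ of finite type over a noetherian ring $R$, then $A^G$ is of finite type over $R$ and $A$ is a finite $A^G$-module.
\item \emph{The local criterion for flatness} (\cite{Ei}, Theorem 6.8). Let $R\to E$ be a local homomorphism of noetherian local rings, and let $\kappa$ be the residue field of $R$. A finite $E$-module $Q$ with $\Tor_1^R(Q,\kappa)=0$ is flat over $R$.
\end{itemize}

\begin{lemma}\label{exchange}
Let $R$ be a noetherian ring and $A$ a flat $R$-algebra of finite type on which $G$ acts by $R$-automorphisms. Suppose that the map
\[
A^G\otimes_RR'\longrightarrow(A\otimes_RR')^G
\]
is surjective whenever the $R$-algebra $R'$ is an algebraically closed field. Then it is bijective for every $R$-algebra $R'$, and $A^G$ is flat over $R$.
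\end{lemma}

\begin{proof}
Put $F=\prod_{g\in G}A$ and consider the $A^G$-linear map $d:A\to F$, $a\mapsto(ga-a)_g$. For every $R'$ we have $\ker(d\otimes R')=(A\otimes_RR')^G$. The image $M$ and cokernel $Q$ of $d$ fit into exact sequences
\begin{equation}\label{seq}
0\to A^G\to A\to M\to0,\qquad 0\to M\to F\to Q\to0 .
\end{equation}

Let $\fp$ be a prime of $R$ with residue field $\kappa$, and let $k$ be an algebraic closure of $\kappa$. The kernel of the surjection $A\otimes_R k\to M\otimes_R k$ is the image of $A^G\otimes_R k$, which by hypothesis is all of $\ker(d\otimes k)$. Hence $M\otimes_R k\to F\otimes_R k$ is injective, and so is $M\otimes_R\kappa\to F\otimes_R\kappa$. Since $F$ is flat, $\Tor_1^R(Q,\kappa)=0$.

By Noether's theorem $Q$ is a finite module over the noetherian ring $A^G$. For each prime $\fq$ of $A^G$ above $\fp$, the local criterion shows that $Q_\fq$ is flat over $R_\fp$. As $\fp$ was arbitrary, $Q$ is flat over $R$. By \eqref{seq}, so are $M$ and $A^G$, and both sequences remain exact after tensoring with any $R'$. Thus $A^G\otimes_RR'=\ker(d\otimes R')$.
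\end{proof}

\subsection{Quotient of a family of nodal curves}\label{quotient}

Call an action on $X/S$ \emph{admissible} if $X$ is covered by $G$-stable affine open sets $\Spec A$, each lying over an affine open set of $S$. The scheme $X/G$ is then glued from the $\Spec A^G$. This is the setting of \cite{BeMe}; see also Remark \ref{spaces}.

\begin{theorem}\label{full}
Let $S$ be locally noetherian, and let $X\to S$ be a flat morphism of finite type whose geometric fibers are nodal curves. Let $G$ be a finite group acting admissibly on $X/S$, with a generically tame action on each geometric fiber. Then $X/G$ is flat over $S$, and \eqref{bc} is an isomorphism for every $T\to S$.
\end{theorem}

\begin{proof}
The assertions are local on $X/G$ and on $T$, so we may take $S=\Spec R$, $X=\Spec A$ and $T$ affine. Let $R\to k$ be a homomorphism to an algebraically closed field, and put $B=A\otimes_Rk$. By Lemma \ref{exchange} and Proposition \ref{span}, it suffices to show that each $\Tr_H^G\Nm_H(b)$, with $b\in B$, lies in the image of $A^G\otimes_Rk$.

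Write $b=\sum_{i=1}^m a_i\otimes\lambda_i$, and let $Y_1,\dots,Y_m$ be indeterminates fixed by $G$. The polynomial
\[
\Tr_H^G\Nm_H(a_1Y_1+\dots+a_mY_m)\in A[Y_1,\dots,Y_m]
\]
is invariant, so its coefficients lie in $A^G$. Its image in $B$ under $Y_i\mapsto\lambda_i$ is $\Tr_H^G\Nm_H(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the action on a fiber is free on a dense open set, the subgroups in Definition \ref{tame} are trivial. So Theorem \ref{full} applies.
\end{proof}

\begin{remark}\label{spaces}
For a semistable curve, admissibility serves only to make $X/G$ a scheme. \'Etale locally on $S$ there are sections of the smooth locus meeting every component of a given geometric fiber. Their sum is ample on that fiber, hence over a neighborhood (\cite{EGA}, 4.7.1). There $X$ is projective, and the action is admissible. These local quotients descend to an algebraic space $X/G$. The conclusions of Theorem \ref{full} are \'etale local on $S$, so they hold for this space.
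\end{remark}

\begin{remark}
Generic tameness cannot be omitted. For the involution $x\mapsto-x$ of the projective line over $\mathbf Z_2$, the invariants of $\mathbf Z_2[x]$ are $\mathbf Z_2[x^2]$, while all of $\mathbf F_2[x]$ is invariant.
\end{remark}

\section{Application to deformation functors}\label{deformations}

Let $k$ be algebraically closed of characteristic $p>0$, with ring of Witt vectors $W(k)$, and let $X$ be a proper $k$-curve with an action of $G$. Let $R$ be a local artinian $W(k)$-algebra with residue field $k$. We write $\Def_G(X)(R)$ for the set of isomorphism classes of flat $R$-schemes $\mathcal X$ with an action of $G$ over $R$ and an equivariant identification $\mathcal X\otimes_Rk\simeq X$.

\begin{corollary}[\cite{BeMe}, Theorem 4.1]
Suppose that $X$ is semistable and that the action of $G$ is generically tame. For each normal subgroup $H$ of $G$, restricting the action to $H$ and dividing by $H$ define morphisms of functors
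\[
\res:\Def_G(X)\to\Def_H(X),\qquad \ind:\Def_G(X)\to\Def_{G/H}(X/H).
\]
\end{corollary}

\begin{proof}
Only $\ind$ needs an argument. The action of $H$ on $X$ is generically tame. Its action on a deformation $\mathcal X$ is admissible, because $X$ is projective and $\mathcal X$ has the same affine open sets as $X$. By Theorem \ref{full}, the scheme $\mathcal X/H$ is flat over $R$, has closed fiber $X/H$, and is compatible with every change of $R$. These identifications are canonical, hence $G/H$-equivariant.
\end{proof}

\end{document}
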